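\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\La}{\Lambda}
\newcommand{\bs}{\backslash}
\newcommand{\nil}{\La\bs N}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\paut}{p_{\mathrm a}}
\newcommand{\tout}{\qquad\text{for all}\quad}

\begin{document}

\title{On the spectral gap criterion of Bekka and Guivarc'h
for compact nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a countable group of affine transformations of a compact
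nilmanifold $\nil$ with maximal torus factor $T$. Bekka and Guivarc'h
proved that $H$ has a spectral gap on $\nil$ if and only if it has one
on $T$, and that this fails exactly when the linear part of $H$ is
virtually abelian on some non-trivial invariant factor torus.

We give a short proof of this theorem. It uses neither Kirillov's theory,
nor the metaplectic representation, nor decay of matrix coefficients, nor
Zariski closures. The case of a torus and the general case both follow from
one statement on spectral measures of vector groups. In the general case,
the vector group is the product of the last two quotients of the
descending central series of $N$.
\end{abstract}

\section{Introduction}

Let $H$ be a countable group. A unitary representation $\sigma$ of $H$ has
\emph{almost invariant vectors} if there are unit vectors $\xi_n$ with
$\Vert\sigma(h)\xi_n-\xi_n\Vert\to0$ for every $h\in H$. A measure
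preserving action of $H$ on a probability space $X$ has a \emph{spectral
gap} if the Koopman representation $U(h)f=f\circ h^{-1}$ has no almost
invariant vectors in the space $L^2_0(X)$ of functions of mean zero.

We are concerned with a compact nilmanifold $X=\nil$, equipped with its
$N$-invariant probability measure. Thus $N\neq\{e\}$ is a connected, simply
connected nilpotent Lie group and $\La$ is a lattice in it. The group
$\Aff(\nil)$ consists of the maps $\La x\mapsto\La\gamma(x)b$, where
$b\in N$ and $\gamma$ is a continuous automorphism of $N$ with
$\gamma(\La)=\La$. Such a map $h$ descends to an affine map of the maximal
torus factor $T=\La[N,N]\bs N$, whose linear part we denote by
$\paut(h)\in\Aut(T)$. For $H\subset\Aff(\nil)$, an \emph{$H$-invariant
factor torus} is a quotient of $T$ by a $\paut(H)$-invariant subtorus.

Our purpose is to give a short proof of the following result
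\cite[Theorem~1]{BG}.

\begin{theorem}[Bekka--Guivarc'h]\label{main}
For a countable subgroup $H$ of $\Aff(\nil)$, the three conditions below
are equivalent.
\begin{itemize}
\item[(i)] $H$ has a spectral gap on $\nil$.
\item[(ii)] $H$ has a spectral gap on $T$.
\item[(iii)] For every non-trivial $H$-invariant factor torus
$\overline T$, the image of $\paut(H)$ in $\Aut(\overline T)$ is not
virtually abelian.
\end{itemize}
\end{theorem}

Before \cite{BG}, Furman and Shalom \cite{FS} had given a sufficient
condition for groups of toral automorphisms, and Bekka and Heu \cite{BH}
had treated automorphisms of Heisenberg nilmanifolds. The proof in
\cite{BG} settles the case of a torus through a study of amenable linear
groups. The passage to $\nil$ is the hard part. There, $L^2(\nil)$ is
decomposed by Kirillov's theory, each irreducible constituent is extended
to its stabilizer, the $L^p$ estimates of Howe and Moore \cite{HM} are
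applied to these extensions, and the results are assembled by induction on
the dimension of a Zariski closure. The later $S$-adic version \cite{BG2}
rests on the same representation theory, and we know of no other proof in
the literature.

The proof below diagonalizes only abelian groups. To a linear action of
$H$ on a real vector space $W$ we attach a subspace $W^\circ$, its neutral
part. If a vector group $V$ is represented compatibly with $H$, almost
invariant vectors for $H$ force the spectral measure of $V$ to charge
$(V^*)^\circ$ (Proposition~\ref{spectral}). Applied to the translations of
a torus, this gives the equivalence of (ii) and (iii). For a nilmanifold,
let $N_{s-1}\supset N_s$ be the last two non-trivial terms of the descending
central series. We tensor each eigenspace of $N_s$ with its conjugate and
apply the same proposition to $V=N_s\times(N_{s-1}/N_s)$. A commutation
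relation then shows that, under (iii), the neutral part has measure zero.

Most of the ingredients are known; our contribution is the way they are
combined in Sections~\ref{S-comm}--\ref{S-end}. The subspace $W^\circ$,
the idea of dividing by it before passing to projective space, and the use
of fixed vectors of a unipotent group come from \cite[Sections~3--5]{BG}.
We take as a definition a variant of the description by eigenvalues in
\cite[Proposition~15]{BG}, so that our treatment of tori is a shortened
form of the original one. Lemma~\ref{furstenberg} is a version of
Furstenberg's lemma \cite{Fu}. Pushing spectral measures to projective
space is a standard method for relative property~(T); see \cite{Bu} and
\cite[Lemma~3.1]{Raja}. The use of the commutator pairing between $N$ and
$N_{s-1}$ goes back to the ergodicity proofs of Parry \cite{Pa} and of
Conze and Guivarc'h \cite[Theorem~1.4]{CG}.

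Tensoring with the conjugate to remove a central character is an idea of
Serre \cite[Theorem~1.7.11]{BHV}. Its fibrewise form, including the map in
Lemma~\ref{square}, is due to Chatterji, Witte Morris and Shah
\cite[Section~3]{CMS}. They used it to lift relative property~(T) from
$N/[N,N]$ to $N$, and theirs is the work closest in method to ours. Their
hypothesis concerns all real quotients of $N/[N,N]$, whereas (iii)
concerns only the rational ones; \cite[Example~7]{BG} shows that the two
differ.

None of the results just mentioned is assumed. The proof relies on
Malcev's basic facts about lattices, the spectral theorem, Poincar\'e
recurrence, Kolchin's theorem on unipotent groups, and the existence of
F\o lner sets in virtually solvable groups. We do not consider the
additional results of \cite{BG} on ergodicity, mixing and matrix
coefficients.

Sections~\ref{S-neutral} and~\ref{S-torus} deal with tori, and
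Sections~\ref{S-comm}--\ref{S-end} with general nilmanifolds.

\section{The neutral part of a linear action}\label{S-neutral}

By a \emph{module} we mean a finite-dimensional real vector space with a
linear action of $H$. The dual $W^*$ of a module $W$ carries the action
$h\lambda=\lambda\circ h^{-1}$.

\begin{definition}\label{neutral}
A module $W$ is \emph{neutral} if $H$ has a subgroup $H_1$ of finite index
such that every $h\in[H_1,H_1]$ has only complex eigenvalues of modulus~$1$
on $W$.
\end{definition}

We may always shrink $H_1$, so a single $H_1$ serves for finitely many
neutral modules. Hence submodules, quotients, duals, tensor products and
extensions of neutral modules are neutral. In particular, the sum of two
neutral submodules of a module $W$ is neutral, and $W$ has a largest
neutral submodule $W^\circ$. Stability under extensions and quotients gives
\begin{equation}\label{functorial}
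(W/W^\circ)^\circ=\{0\}\qquad\text{and}\qquad
\varphi(W^\circ)\subset (W')^\circ
\end{equation}
for every equivariant linear map $\varphi:W\to W'$.

\begin{lemma}\label{furstenberg}
If $H$ preserves a probability measure $\nu$ on the projective space
$\PP(W)$ of a module $W$, then $W^\circ\neq\{0\}$.
\end{lemma}

\begin{proof}
Choose a subspace $L$ of least dimension with $\nu(\PP(L))>0$. The sets
$\PP(hL)$ all have the same measure, and two distinct ones meet in a null
set. So $L$ has finitely many translates, and the subgroup $H_1$
stabilizing each of them has finite index in $H$.

Fix $h\in[H_1,H_1]$. Write $W=\bigoplus_{r>0}W_r$, where $W_r$ is
$h$-invariant and the eigenvalues of $h$ on $W_r$ have modulus $r$. For
non-zero $w\in W_r$, we have $\Vert h^kw\Vert^{1/k}\to r$ as
$k\to+\infty$. Thus, if $w=\sum_r w_r\neq0$ and $r$ is the largest index
with $w_r\neq0$, every subsequential limit of $h^k[w]$ lies in $\PP(W_r)$.
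By Poincar\'e recurrence, $\nu$-almost every point $[w]$ is a subsequential
limit of $h^k[w]$. Hence $\nu$ is carried by the finite union
$\bigcup_r\PP(W_r)$.

Let $L'$ be a translate of $L$. Then $\nu(\PP(L'\cap W_r))>0$ for some $r$,
and $L'\subset W_r$ by minimality of the dimension. Since $h\in[H_1,H_1]$,
its determinant on $L'$ is $1$, so $r=1$. The sum of the translates of $L$
is therefore a non-zero neutral submodule.
\end{proof}

We write $e(t)=e^{2\pi it}$. Let $\tau$ be a strongly continuous unitary
representation of a finite-dimensional real vector space $V$. By the
spectral theorem \cite[Theorem~D.3.1]{BHV}, there is a unique
projection-valued Borel measure $E$ on $V^*$, the \emph{spectral measure}
of $\tau$, such that $\tau(v)=\int_{V^*}e(\lambda(v))\,dE(\lambda)$ for
all $v\in V$.

\begin{proposition}\label{spectral}
Let $V$ be a module, let $\tau$ and $E$ be as above, and let $\sigma$ be a
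unitary representation of $H$ on the same Hilbert space such that
\begin{equation}\label{covariant}
\sigma(h)\tau(v)\sigma(h)^{-1}=\tau(hv)\tout h\in H,\ v\in V.
\end{equation}
If $\sigma$ has almost invariant vectors, then $E((V^*)^\circ)\neq0$.
\end{proposition}

\begin{proof}
Set $W=V^*$. By \eqref{covariant} and the uniqueness of $E$, we have
$\sigma(h)E(B)\sigma(h)^{-1}=E(hB)$ for every Borel set $B\subset W$. For
almost invariant unit vectors $\xi_n$, the probability measures
$\mu_n(B)=\langle E(B)\xi_n,\xi_n\rangle$ therefore satisfy
$$
\sup_B|\mu_n(h^{-1}B)-\mu_n(B)|\leq2\Vert\sigma(h)\xi_n-\xi_n\Vert
\longrightarrow0 .
$$
Suppose that $E(W^\circ)=0$. Then the $\mu_n$ can be pushed forward by the
equivariant map $W\setminus W^\circ\to\PP(W/W^\circ)$. The target is
compact, and a weak-$*$ limit point of the images is an $H$-invariant
probability measure on it. By Lemma~\ref{furstenberg}, this contradicts
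\eqref{functorial}.
\end{proof}

\section{Proof of Theorem~\ref{main}: the case of a torus}\label{S-torus}

In the presence of an invariant lattice, neutral submodules produce
virtually abelian actions. A subspace is called \emph{rational} if it is
spanned by lattice vectors.

\begin{lemma}\label{arithmetic}
Let $\Delta$ be an $H$-invariant lattice in a module $W$, and assume that
$W^\circ\cap\Delta\neq\{0\}$. Then $H$ acts through a virtually abelian
group on some non-zero rational submodule of $W$.
\end{lemma}

\begin{proof}
Replacing $W$ by the span of $W^\circ\cap\Delta$, we may assume that
$W=\RR^d$ is neutral, with $d\geq1$ and $\Delta=\ZZ^d$. Take $H_1$ as in
Definition~\ref{neutral}. Shrink it so that it is normal in $H$ and, as in
Minkowski's classical congruence argument, acts trivially on
$(\ZZ/(2d+1)\ZZ)^d$.

The trace of $h\in[H_1,H_1]$ is an integer in $[-d,d]$ congruent to $d$
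modulo $2d+1$, so it equals $d$. As the $d$ eigenvalues of $h$ have
modulus~$1$, they all equal~$1$. By Kolchin's theorem \cite[17.5]{Hu}, a
subgroup of $GL_d(\CC)$ consisting of unipotent matrices fixes a non-zero
vector. The equations $hw=w$ have integer coefficients, so the space $F$
of vectors of $\RR^d$ fixed by $[H_1,H_1]$ is non-zero and rational. It is
$H$-invariant because $[H_1,H_1]$ is normal in $H$, and $H_1$ acts on it
through an abelian group.
\end{proof}

From now on, the actions of $H$ need not be faithful. The next result
contains the equivalence of (ii) and (iii) in Theorem~\ref{main}. For a
lattice $\Delta$ in $V$, we denote by $\Delta^*\subset V^*$ the lattice of
linear forms which are integral on $\Delta$.

\begin{proposition}\label{torus}
Let $H$ act by affine maps on a torus $T=V/\Delta$, and regard $V$ as a
module through $\paut$. The three conditions below are equivalent.
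\begin{itemize}
\item[(a)] $H$ has a spectral gap on $T$.
\item[(b)] Condition {\rm(iii)} of Theorem~\ref{main} holds.
\item[(c)] $(V^*)^\circ\cap\Delta^*=\{0\}$.
\end{itemize}
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b). This is a case of a theorem of del Junco and
Rosenblatt \cite{JR}; we include the short argument. Suppose that (iii)
fails for $\overline T$. The image $G$ of $H$ in $\Aff(\overline T)$ is
countable and virtually solvable. So it has non-empty finite subsets $F_n$
with $|gF_n\triangle F_n|/|F_n|\to0$ for all $g\in G$
\cite[Appendix~G]{BHV}. Choose $B_n\subset\overline T$ of measure
$1/(2|F_n|)$ and set
$$
f_n=\Bigl(2\sum_{g\in F_n}1_{gB_n}\Bigr)^{1/2}.
$$
Then $\Vert f_n\Vert_2=1$ and, for $g\in G$,
$$
\Vert U(g)f_n-f_n\Vert_2^2\leq\Vert U(g)f_n^2-f_n^2\Vert_1
\leq|gF_n\triangle F_n|/|F_n|\longrightarrow0 .
$$
Since $f_n$ vanishes outside a set of measure at most $1/2$, we have
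$(\int f_n)^2\leq1/2$, that is, $\Vert f_n-\int f_n\Vert_2^2\geq1/2$. After
normalization, the functions $f_n-\int f_n$ are almost invariant vectors in
$L^2_0(\overline T)\subset L^2_0(T)$.

(b)$\Rightarrow$(c). If (c) fails, Lemma~\ref{arithmetic} gives a non-zero
rational submodule $F\subset V^*$ on which $H$ acts through a virtually
abelian group. Its annihilator $F^\perp\subset V$ defines a proper
invariant subtorus. The corresponding factor torus has universal cover
$V/F^\perp\cong F^*$, so it violates (iii).

(c)$\Rightarrow$(a). On $L^2_0(T)$, the Koopman representation and the
translations $\tau(v)f(x)=f(x+v)$ satisfy \eqref{covariant}. By Fourier
expansion, the spectral measure of $\tau$ is carried by
$\Delta^*\setminus\{0\}$. It thus vanishes on $(V^*)^\circ$, and
Proposition~\ref{spectral} excludes almost invariant vectors.
\end{proof}

\section{The commutator pairing}\label{S-comm}

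Let $N_1=N$ and $N_{j+1}=[N,N_j]$, and let $s$ be the largest index with
$N_s\neq\{e\}$. Each $V_j=N_j/N_{j+1}$ is a real vector space, and
$V_s=N_s$ is central in $N$. By Malcev's theory \cite[Chapter~II]{Rag},
the image of $\La\cap N_j$ in $N_j/N_k$ is a lattice whenever $j<k$. In
particular, we obtain lattices $\Delta_j\subset V_j$, and $T=V_1/\Delta_1$.

We make $V_j$ a module by letting $h:\La x\mapsto\La\gamma(x)b$ act as
$\gamma$ does. Inner automorphisms of $N$ act trivially on $V_j$, so this
is also the action of the automorphism $c_h:y\mapsto b^{-1}\gamma(y)b$.

In this section and the next, we assume that $s\geq2$. For $x\in N$ and
$a\in N_{s-1}$, the commutator $[x,a]=xax^{-1}a^{-1}$ lies in the central
subgroup $N_s$, so it is a continuous homomorphism in each variable. It
induces an equivariant bilinear map
$$
[\cdot,\cdot]:V_1\times V_{s-1}\to V_s ,
$$
which sends $\Delta_1\times\Delta_{s-1}$ into $\Delta_s$ and whose values
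span $V_s$. Through this pairing, condition (c) for $T$ gives information
on the last two quotients.

\begin{lemma}\label{pairing}
Assume that $(V_1^*)^\circ\cap\Delta_1^*=\{0\}$. For every non-zero
$\chi\in(V_s^*)^\circ\cap\Delta_s^*$, there is $x\in V_1$ such that the
linear form $\chi([x,\cdot])$ does not belong to $(V_{s-1}^*)^\circ$.
\end{lemma}

\begin{proof}
Set $L=(V_{s-1}^*)^\circ$ and consider the submodule
$$
C=\{\psi\in(V_s^*)^\circ\ :\ \psi([x,\cdot])\in L\ \text{ for all }
x\in V_1\}.
$$
Both $C$ and $V_{s-1}/L^\perp\cong L^*$ are neutral. For $\psi\in C$ and
$a\in L^\perp$, we have $\psi([\cdot,a])=0$. Hence there is an equivariant
linear map
$$
C\otimes(V_{s-1}/L^\perp)\to V_1^*,\qquad
\psi\otimes a\mapsto\psi([\cdot,a]).
$$
Its source is neutral, so its image lies in $(V_1^*)^\circ$.

Now let $\chi\in C\cap\Delta_s^*$. For each $a\in\Delta_{s-1}$, the form
$\chi([\cdot,a])$ lies in $(V_1^*)^\circ\cap\Delta_1^*$ and is therefore
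zero. Since $\Delta_{s-1}$ spans $V_{s-1}$ and the commutators span $V_s$,
we get $\chi=0$.
\end{proof}

\section{The fibred square of the Koopman representation}\label{S-square}

Let $R$ be the representation of $N$ on $L^2(\nil)$ given by
$R(y)f(\La x)=f(\La xy)$. Since $h(py)=h(p)c_h(y)$ for $p\in\nil$, we have
\begin{equation}\label{conjugation}
U(h)R(y)U(h)^{-1}=R(c_h(y))\tout h\in H,\ y\in N.
\end{equation}
The group $N_s$ acts through the torus $V_s/\Delta_s$. So $L^2(\nil)$ is
the orthogonal sum of the $R(N)$-invariant subspaces
$$
\HH_\chi=\{f\ :\ R(z)f=e(\chi(z))f\ \text{ for all }z\in N_s\},
\qquad\chi\in\Delta_s^*,
$$
and $U(h)\HH_\chi=\HH_{h\chi}$ by \eqref{conjugation}. With a bar denoting
conjugate Hilbert spaces and operators, set
$$
\HH=\bigoplus_{\chi\neq0}\HH_\chi,\qquad
\KK_\chi=\HH_\chi\otimes\overline{\HH_\chi},\qquad
\KK=\bigoplus_{\chi\neq0}\KK_\chi\subset\HH\otimes\overline{\HH}.
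$$
The operators $U(h)\otimes\overline{U(h)}$ permute the spaces $\KK_\chi$
and define a unitary representation $\sigma$ of $H$ on $\KK$.

\begin{lemma}\label{square}
If $U$ has almost invariant vectors in $\HH$, then $\sigma$ has almost
invariant vectors in $\KK$.
\end{lemma}

\begin{proof}
For $u\in\HH_\chi$, set $q(u)=u\otimes\overline u/\Vert u\Vert$, with
$q(0)=0$. Let $u,v\in\HH_\chi$ have norms $r,t$, and write
$|\langle u,v\rangle|=rtc$ with $0\leq c\leq1$. Then
$$
\Vert q(u)-q(v)\Vert^2=r^2+t^2-2rtc^2\leq2(r^2+t^2-2rtc)
\leq2\Vert u-v\Vert^2,
$$
because the two sides of the first inequality differ by
$(r-t)^2+2rt(1-c)^2$. Hence the map $\sum_\chi f_\chi\mapsto\sum_\chi
q(f_\chi)$ from $\HH$ to $\KK$ is $\sqrt2$-Lipschitz. It also preserves
norms and is $H$-equivariant, which proves the lemma.
\end{proof}

On $\KK_\chi$, the representation $a\mapsto R(a)\otimes\overline{R(a)}$ of
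$N_{s-1}$ is trivial on $N_s$. It thus defines a strongly continuous
representation $\tau_\chi$ of the vector group $V_{s-1}$. Let $E_\chi$ be
its spectral measure.

\begin{lemma}\label{null}
Let $L$ be a linear subspace of $V_{s-1}^*$. If
$\chi([x,\cdot])\notin L$ for some $x\in V_1$, then $E_\chi(L)=0$.
\end{lemma}

\begin{proof}
Set $\lambda=\chi([x,\cdot])$. For $t\in\RR$, choose $x_t\in N$ with image
$tx$ in $V_1$, and let $Q_t$ be the unitary operator $R(x_t)\otimes I$ on
$\KK_\chi$. The identity $x_tax_t^{-1}=[x_t,a]\,a$ gives
$$
Q_t\,\tau_\chi(a)\,Q_t^{-1}=e(t\lambda(a))\,\tau_\chi(a)
\tout a\in V_{s-1},
$$
and hence $Q_tE_\chi(L)Q_t^{-1}=E_\chi(L-t\lambda)$. Since
$\lambda\notin L$, the cosets $L-t\lambda$ are pairwise disjoint. If
$E_\chi(L)$ were non-zero, we would have uncountably many non-zero,
pairwise orthogonal projections on the separable Hilbert space $\KK_\chi$.
\end{proof}

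\section{Proof of Theorem~\ref{main}: the general case}\label{S-end}

Since $L^2_0(T)\subset L^2_0(\nil)$, condition (i) implies (ii). By
Proposition~\ref{torus}, each of (ii) and (iii) is equivalent to
\begin{equation}\label{condition}
(V_1^*)^\circ\cap\Delta_1^*=\{0\}.
\end{equation}
We show by induction on $s$ that \eqref{condition} implies (i). The case
$s=1$ is Proposition~\ref{torus}.

Let $s\geq2$. The nilmanifold $\La N_s\bs N$ of the group $N/N_s$ has the
same maximal torus factor $T$, so $H$ has a spectral gap on it by the
induction hypothesis. Suppose that $H$ has almost invariant vectors in
$$
L^2_0(\nil)=L^2_0(\La N_s\bs N)\oplus\HH .
$$
Their components in the first summand must tend to $0$. So $\HH$ contains
almost invariant vectors, and by Lemma~\ref{square} so does $\KK$.

Let the module $V=V_s\oplus V_{s-1}$ act on $\KK$ by
$$
\tau(z,a)=R(z\tilde a)\otimes\overline{R(\tilde a)}
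=\bigoplus_{\chi\neq0}e(\chi(z))\,\tau_\chi(a),
$$
where $\tilde a\in N_{s-1}$ is any lift of $a$. The first expression and
\eqref{conjugation} show that $\sigma$ and $\tau$ satisfy
\eqref{covariant}. The second shows that the spectral measure $E$ of $\tau$
is given by
$$
E(A\times B)=\bigoplus_{\chi\in A\cap\Delta_s^*,\ \chi\neq0}E_\chi(B)
$$
for Borel sets $A\subset V_s^*$ and $B\subset V_{s-1}^*$.

Take $A=(V_s^*)^\circ$ and $B=(V_{s-1}^*)^\circ$. By Lemmas~\ref{pairing}
and~\ref{null}, every term of this sum is zero. Applying
\eqref{functorial} to the two projections of $V^*$ gives
$(V^*)^\circ\subset A\times B$. Hence $E((V^*)^\circ)=0$, which contradicts
Proposition~\ref{spectral}. This proves (i), and with it
Theorem~\ref{main}.\hfill$\blacksquare$

\end{document}
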